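\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thr}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{de}{Definition}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fR}{\mathfrak R}
\newcommand{\bI}{\mathbf I}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\mix}{e(J^{[k_0+1]},\bI^{[\bk]};M)}
\DeclareMathOperator{\Supp}{Supp}
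\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{\bf\large JOINT REDUCTIONS AND MIXED MULTIPLICITIES:\\ THE EXACT RANGE OF REES'S THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\parbox[c]{11.5cm}{\small
ABSTRACT: Consider a finitely generated module $M$ over a noetherian local ring $(A,\fm)$, an $\fm$-primary ideal $J$, and proper ideals $I_1,\ldots,I_s$. We determine exactly when a mixed multiplicity of $(I_1,\ldots,I_s,J)$ equals the multiplicity of a system of parameters of the same type $(k_1,\ldots,k_s,k_0+1)$. For formally equidimensional $M$, this happens if and only if the system is a joint reduction and every non-empty partial sum $\sum_{i\in S}I_i$ has height greater than $\sum_{i\in S}k_i$ on $M$. This answers a question of Thanh and Viet. We also compute the difference of the two multiplicities, and we prove a form of Rees's theorem for all joint reductions, including those that are not systems of parameters.}}

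{\renewcommand{\thefootnote}{}
\footnotetext{{\it Mathematics Subject Classification} (2020): Primary 13H15. Secondary 13B22, 13D40, 14C17.}
\footnotetext{{\it Key words and phrases}: Mixed multiplicity, joint reduction, generic deformation.}}

\section{Introduction}

Throughout, $(A,\fm)$ is a noetherian local ring with arbitrary residue field, and $M$ is a finitely generated $A$-module of dimension $d>0$. Fix an $\fm$-primary ideal $J$ and a family $\bI=(I_1,\ldots,I_s)$ of proper ideals. Put $I=I_1\cdots I_s$ and $\overline M=M/(0_M:I^\infty)$. When all the $n_i$ are large, the length
$$\ell\Big(\frac{J^{n_0}I_1^{n_1}\cdots I_s^{n_s}M}{J^{n_0+1}I_1^{n_1}\cdots I_s^{n_s}M}\Big)$$
agrees with a polynomial $P_M$ of total degree $\dim\overline M-1$, which is zero if $\overline M=0$; see \cite[Proposition 3.1]{Vi} and \cite{MV}. The {\it mixed multiplicity of the type} $(\bk,k_0+1)$, where $\bk=(k_1,\ldots,k_s)$ and $|\bk|=k_1+\cdots+k_s$, is defined by writing the part of $P_M$ of degree $d-1$ as
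$$\sum_{k_0+|\bk|=d-1}\mix\frac{n_0^{k_0}n_1^{k_1}\cdots n_s^{k_s}}{k_0!k_1!\cdots k_s!}.$$
These numbers vanish if $\dim\overline M<d$. Nothing is lost by this convention: $P_M=P_{\overline M}$ by the Artin--Rees lemma, so one can always pass to $\overline M$.

For $\fm$-primary ideals, mixed multiplicities are multiplicities of general elements, by the work of Risler and Teissier in 1973 \cite{Te}. Rees proved in 1984 \cite[Theorem 2.4]{Re} that any joint reduction can be used in place of general elements. Swanson obtained the converse for formally equidimensional rings in 1993 \cite{Sw}. For arbitrary ideals, the analogue of the Risler--Teissier theorem is due to Viet \cite{Vi}; see also Trung and Verma \cite{TrV}.

\begin{de}
A {\it sequence of the type} $\bk$ in $\bI$ is a sequence $\bx=x_1,\ldots,x_r$ together with indices $i(1),\ldots,i(r)$ such that $x_j\in I_{i(j)}$ and each index $i$ occurs $k_i$ times. Write $\bI^{\bn}=I_1^{n_1}\cdots I_s^{n_s}$, and let $\be_i$ be the $i$th unit vector. The sequence is a {\it joint reduction} of $\bI$ with respect to $M$ if
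$$\bI^{\bn}M=\sum_{j=1}^rx_j\bI^{\bn-\be_{i(j)}}M\quad\text{for all large }n_1,\ldots,n_s.$$
\end{de}

A sequence of the type $(\bk,k_0+1)$ in $(\bI,J)$ will be written $\fR=(\bx,\by)$, where $\by$ is the part chosen in $J$. For an ideal $\mathfrak a$, let $\hgt_M\mathfrak a$ be the height of its image in $A/\Ann M$.

Suppose that $\fR$ is a joint reduction and a system of parameters for $M$. Viet, Dinh and Thanh \cite[Theorem 3.1]{VDT} showed that
\begin{equation}\label{rees}
\mix=e(\fR;M)
\end{equation}
if $\hgt_MI>|\bk|$. Thanh and Viet \cite[Theorem 1.2]{TV2} weakened the hypothesis to $\dim M/IM<d-|\bk|$, and they asked when (\ref{rees}) holds \cite[Question 1]{TV2}. The weakest sufficient condition that we know of is $\dim M/(\bx,I)M<d-|\bk|$. It is stated by Viet in \cite[Corollary 1.5]{Vi2}, along with the inequality $\le$ in (\ref{rees}). None of these conditions is necessary (Remark \ref{chain}).

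We answer the question in full, and we do not assume beforehand that $\fR$ is a joint reduction. For a prime ideal $\fp$, put
$$w(\fp)=\sum_{i:\ I_i\subseteq\fp}k_i.$$
The module $M$ is called formally equidimensional if its completion $\widehat M$ is equidimensional.

\begin{thr}[see Theorem \ref{main}]
Let $\fR$ be any system of parameters for $M$ of the type $(\bk,k_0+1)$ in $(\bI,J)$. Then $\mix\le e(\fR;M)$. Equality holds if and only if both of the following conditions are satisfied.
\begin{enumerate}[\rm (a)]
\item $\dim M_\fp>w(\fp)$ for all $\fp\in\Supp M/IM$ with $\dim M_\fp+\dim A/\fp=d$.
\item $\fR$ is a joint reduction of $(\bI,J)$ with respect to $\widehat A/\fP$ for all $\fP\in\Supp\widehat M$ with $\dim\widehat A/\fP=d$.
\end{enumerate}
If $\fR$ is a joint reduction with respect to $M$, equality is equivalent to {\rm(a)} alone. If $M$ is formally equidimensional, equality holds if and only if $\fR$ is a joint reduction with respect to $M$ and
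\begin{equation}\tag{H}
\hgt_M\Big(\sum_{i\in S}I_i\Big)>\sum_{i\in S}k_i\quad\text{for all non-empty }S\subseteq\{1,\ldots,s\}.
\end{equation}
\end{thr}

So the validity of (\ref{rees}) for a joint reduction depends neither on the joint reduction nor on $J$. The hypothesis of \cite{VDT} requires each single ideal $I_i$ to have height greater than $|\bk|$, whereas (H) can hold with $|\bk|=d-1$ for ideals of height two. The necessity of (b) extends Swanson's converse from $\fm$-primary ideals to arbitrary $I_1,\ldots,I_s$.

The theorem follows from an exact formula for the difference of the two sides of (\ref{rees}). The same method covers the remaining range, where (a) fails or $\fR$ is not a system of parameters. Theorem \ref{all} shows that {\it every} joint reduction of the type $(\bk,k_0+1)$ computes the mixed multiplicity, once $M$ is replaced by an explicit residual module.

Our approach is to deform $\fR$ to generic elements and to apply Lech's associativity formula \cite{Le} to the whole family. The ideas behind it are classical. They are the dynamic view of intersection numbers \cite[Chapter 11]{Fu} and the generic residual intersections of Huneke and Ulrich \cite{HU}.

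There are two further sections. Section 2 constructs the residual module, shows that it vanishes precisely for joint reductions, and establishes two multiplicity formulas. Section 3 derives the theorems from these formulas, gives examples, and recovers the earlier results.

\section{Generic Deformations and Joint Reductions}

We use the multiplicity symbol; see \cite[Section 4.7]{BH} and \cite[Chapter 7]{No}. Let $E$ be a finitely generated module over a noetherian local ring $R$. A sequence $\bu$ in the maximal ideal, of length $|\bu|$, is a {\it multiplicity system} of $E$ if $\ell(E/\bu E)<\infty$. The symbol $e(\bu;E)$ is then defined, and it has the following properties.
\begin{enumerate}[(M1)]
\item It is the Hilbert--Samuel multiplicity of $(\bu)$ on $E$, hence positive, if $\dim E=|\bu|$. Otherwise it is zero. It is preserved by flat local extensions whose closed fibre is a field.
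\item If $\bu,\bv$ is a multiplicity system and $\bu$ is an $E$-regular sequence, then $e(\bu,\bv;E)=e(\bv;E/\bu E)$.
\item (Associativity formula.) If $\bu,\bv$ is a multiplicity system, then
$$e(\bu,\bv;E)=\sum_Qe(\bu;E_Q)\,e(\bv;R/Q),$$
where $Q$ runs over the primes in $\Supp E/\bu E$ with $\dim R/Q=|\bv|$. These primes are minimal in that support.
\end{enumerate}
For a finite set of variables $W$, we write $A(W)=A[W]_{\fm A[W]}$ and $M(W)=M\otimes_AA(W)$.

We shall need to localize and to pass to subfamilies of $\bI$. So the empty family is allowed in this section, with $I=A$. Up to Proposition \ref{decomp} we also allow $I_i=A$ and modules of any dimension.

\begin{definition}\label{def}
Fix a finite set of generators $a_{il}$ of each $I_i$. Let $\bx=x_1,\ldots,x_r$ be a sequence of the type $\bk$ in $\bI$. Its {\it generic deformation} is the sequence $X=X_1,\ldots,X_r$ given by
$$X_j=x_j+\sum_la_{i(j)l}T_{jl},$$
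where $T=(T_{jl})$ are independent variables. Put $B=A[T]_{(\fm,T)}$ and $M_B=M\otimes_AB$. The {\it residual module} of $\bx$ is
$$D(\bx,M)=M_B/(XM_B:I^\infty).$$
For a sequence $\by$ in $\fm$, we set
$$\rho(\bx,\by;M)=e(T,\by;D(\bx,M)),\qquad\delta(\bx;M)=e(T;D(\bx,M)),$$
whenever these symbols are defined.
\end{definition}

Modulo $(T,\by)$, the residual module is a quotient of $M/(\bx,\by)M$. Hence $\rho$ is defined if $\bx,\by$ is a multiplicity system of $M$. The number $\delta$ is the case of $\rho$ in which $\by$ is empty.

Since $x_j\in I_{i(j)}$, a translation of the variables turns $X_j$ into the {\it generic element} $\sum_la_{i(j)l}T_{jl}$ of $I_{i(j)}$. Thus $\bx$ only determines the point at which $A[T]$ is localized.

For a prime $\fp$ of $A$, let $\bI|_\fp$ be the family of those $I_i$ that are not contained in $\fp$. Let $\bx|_\fp$ consist of the $x_j$ with $I_{i(j)}\nsubseteq\fp$. It has $r-w(\fp)$ members, and we always regard it as a sequence in the family $\bI|_\fp$. Its type is denoted by $\bk|_\fp$ and its deformation by $X|_\fp$.

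\begin{lemma}\label{str}
Let $\fp\in\Supp M$.
\begin{enumerate}[\rm (i)]
\item $A_\fp[T]$ is a polynomial ring over $A_\fp$ in $X|_\fp$ and a subset of $T$. This subset contains all $T_{jl}$ with $I_{i(j)}\subseteq\fp$.
\item Among the primes of $A[T]$ that contain $X$ and lie over $\fp$, there is a smallest one, $\fp^*$. It satisfies
$$\hgt(\fp^*/\fp A[T])=r-w(\fp),\qquad\dim M[T]_{\fp^*}=\dim M_\fp+r-w(\fp).$$
Every minimal prime of $M_B/XM_B$ is $\fq^*B$ for some $\fq\in\Supp M$.
\item $B/\fp^*B$ is obtained from $D(\bx|_\fp,A/\fp)$ by adjoining the variables $T_{jl}$ with $I_{i(j)}\subseteq\fp$ and localizing at $(\fm,T)$.
\item If $\mathfrak a$ is an ideal and $M$ has no $\mathfrak a$-torsion, then neither has $D(\bx,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
From each ideal of $\bI|_\fp$ choose one of the fixed generators that lies outside $\fp$, and let $f$ be their product. Over $A_f$, each member $X_j$ of $X|_\fp$ has a unit coefficient at one of its own variables $T_{jl}$, and can replace that variable. This gives (i).

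The other $X_j$ lie in $\fp A[T]$, so $(A/\fp)_f[T]/(X)$ is a polynomial ring over $(A/\fp)_f$. Therefore $\fp^*=(\fp,X):f^\infty$ is a prime lying over $\fp$. It is contained in every prime over $\fp$ that contains $X$. In the fibre over $\fp$ it is generated by $r-w(\fp)$ variables. This gives its height, and the dimension formula for flat extensions gives $\dim M[T]_{\fp^*}$. A minimal prime of $M_B/XM_B$ with contraction $\fq$ contains $\fq^*B$, hence equals it. This proves (ii).

By (ii), $\fp^*$ does not depend on $f$. Modulo $\fp$, the possible elements $f$ generate the product $I'$ of the ideals of $\bI|_\fp$. Hence $\fp^*=(\fp,X):I'^{\infty}$, which is (iii).

For (iv), let $f$ run over all products of one fixed generator from each $I_i$. Then $M[T]/(XM[T]:I^\infty)$ embeds in $\bigoplus_fM_f[T]/XM_f[T]$. Each summand is a polynomial module over $M_f$, so it has no $\mathfrak a$-torsion. Now localize at $(\fm,T)$.
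\end{proof}

\begin{proposition}\label{van}
The sequence $\bx$ is a joint reduction of $\bI$ with respect to $M$ if and only if $D(\bx,M)=0$.
\end{proposition}

\begin{proof}
On $E=M_B/XM_B$, each $x_j$ acts as an element of $(T)I_{i(j)}$. If $\bx$ is a joint reduction, it follows that $\bI^\bn E\subseteq(T)\bI^\bn E$ for large $\bn$. By Nakayama's lemma $\bI^\bn E=0$, so $D(\bx,M)=0$.

Suppose that $\bx$ is not a joint reduction. Put $L=\sum_jx_j\prod_{i\ne i(j)}I_i\subseteq I$. An equality $I^{n+1}M=LI^nM$ would make $\bx$ a joint reduction, so $I$ is not integral over $L$ modulo $\Ann M$. The valuative criterion \cite[Theorem 6.8.3]{SH} gives a local homomorphism from $A/\Ann M$ to a valuation ring $(V,\fm_V)$ with $LV\ne IV$. No $x_j$ generates the principal ideal $I_{i(j)}V$, since otherwise $LV=IV$. Hence in $V$ we can write
$$x_j=-\sum_la_{i(j)l}\tau_{jl}\quad\text{with }\tau_{jl}\in\fm_V.$$
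The substitution $T_{jl}\mapsto\tau_{jl}$ defines a local homomorphism $B\to V$. Its kernel is a prime that contains $\Ann M$ and $X$. It does not contain $I$, because $IV\ne0$. So it belongs to $\Supp D(\bx,M)$.
\end{proof}

\begin{remark}\label{comp}
The condition $D(\bx,M)=0$ says that $\Supp M_B\cap V(X)\subseteq V(IB)$. Thus $\bx$ is a joint reduction with respect to $M$ if and only if it is one with respect to $A/\fp$ for every minimal prime $\fp$ of $M$. Moreover, $D(\bx,\widehat M)$ arises from $D(\bx,M)$ by the flat local extension $B\to\widehat A[T]_{(\fm,T)}$, whose closed fibre is a field. So completion affects neither $\delta(\bx;M)$ nor the property of being a joint reduction.
\end{remark}

\begin{corollary}\label{delta}
Assume that $r=\dim M=d$ and that $\delta(\bx;M)$ is defined. Then $\delta(\bx;M)=0$ if and only if $\bx$ is a joint reduction with respect to $\widehat A/\fP$ for all $\fP\in\Supp\widehat M$ with $\dim\widehat A/\fP=d$.
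\end{corollary}

\begin{proof}
We may take $A$ complete, so that $B$ is catenary. By Lemma \ref{str}(ii), $\Supp D(\bx,M)$ is the union of the sets $V(\fp^*B)$ with $\fp\in\Supp M$ and $I\nsubseteq\fp$. For such a prime, $B/\fp^*B=D(\bx,A/\fp)$. By Proposition \ref{van}, this ring is non-zero exactly when $\bx$ is not a joint reduction with respect to $A/\fp$. In that case
$$\dim B/\fp^*B=\dim B/\fp B-r=\dim A/\fp+|T|-d.$$
By (M1), $\delta(\bx;M)>0$ if and only if one of these dimensions is $|T|$, that is, one of these primes has $\dim A/\fp=d$. It remains to note that if $I\subseteq\fp$, then $\bx$ is trivially a joint reduction with respect to $A/\fp$.
\end{proof}

We next account for the components of $M_B/XM_B$ that the saturation removes.

\begin{definition}
Let $\dim M=d$. A prime $\fp\in\Supp M/IM$ is {\it critical} for $(\bI,\bk,M)$ if $\dim M_\fp=w(\fp)$ and $\dim A/\fp=d-w(\fp)$.
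\end{definition}

\begin{proposition}\label{decomp}
Let $\bx$ be of the type $\bk$ in $\bI$. Let $\by$ be a sequence, possibly empty, such that $\bx,\by$ is a system of parameters for $M$.
\begin{enumerate}[\rm (i)]
\item There are finitely many critical primes. If $\fp$ is critical, then $\bx|_\fp,\by$ is a system of parameters for $A/\fp$, and $X$ is one for $M[T]_{\fp^*}$. The positive integer
$$\sigma_\fp=e(X;M[T]_{\fp^*})$$
is the multiplicity on $M_\fp$ of a sequence formed by $k_i$ generic elements of each $I_i\subseteq\fp$. In particular, it does not depend on $\bx$ or $\by$.
\item We have
$$e(\bx,\by;M)=\rho(\bx,\by;M)+\sum_{\fp\ \mathrm{critical}}\sigma_\fp\,\rho(\bx|_\fp,\by;A/\fp).$$
\item If $\fp$ is maximal among the critical primes, then
$$\rho(\bx|_\fp,\by;A/\fp)=e(\bx|_\fp,\by;A/\fp)>0.$$
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\fp$ be critical. Let $\bx'$ consist of the $w(\fp)$ elements omitted from $\bx|_\fp$, and let $X'$ be its deformation, in the variables $T'$. Since $\bx'\subseteq\fp$, the $d-w(\fp)$ elements $\bx|_\fp,\by$ form a system of parameters for $A/\fp$. Also,
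$$\dim M/\bx'M=d-w(\fp)=\dim A/\fp,$$
so $\fp$ is a minimal prime of $M/\bx'M$. This leaves finitely many possibilities for $\fp$, and it shows that $\bx'$ is a system of parameters for $M_\fp$.

The localization of $M[T']/X'M[T']$ at $(\fp,T')$ has finite length modulo $T'$, so its dimension is at most $|T'|$. Its support contains the prime generated by $\fp$, which has coheight $|T'|$ and is therefore minimal. Hence $X'$ is a system of parameters for $M_\fp(T')$.

By Lemma \ref{str}(i), $X|_\fp$ is a regular sequence on $M[T]_{\fp^*}$, and the quotient is $M_\fp(T'')$ with $T'\subseteq T''\subseteq T$. So $X$ is a system of parameters for $M[T]_{\fp^*}$, and $\sigma_\fp=e(X';M_\fp(T'))$. A translation of $T'$ turns $X'$ into generic elements.

(ii) The sequence $T$ is regular on $M_B$, and $X\equiv\bx$ modulo $(T)$. By (M2) and (M3),
\begin{equation}\label{sum}
e(\bx,\by;M)=e(X,T,\by;M_B)=\sum_Qe(X;(M_B)_Q)\,e(T,\by;B/Q),
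\end{equation}
where $Q\in\Supp M_B/XM_B$ and $\dim B/Q=|T|+d-r$.

If $I\nsubseteq Q$, then $X$ is regular on $(M_B)_Q$ by Lemma \ref{str}(i). Hence $e(X;(M_B)_Q)=\ell(D(\bx,M)_Q)$. By (M3) with $\bu$ empty, these terms add up to $\rho(\bx,\by;M)$.

Consider a non-zero term with $I\subseteq Q$, and write $Q=\fp^*B$. Then $\dim(M_B)_Q=r$, so $\dim M_\fp=w(\fp)$ by Lemma \ref{str}(ii). Furthermore,
$$|T|+d-r=\dim B/Q\le\dim A/\fp+|T|-(r-w(\fp)).$$
Thus $\dim A/\fp\ge d-w(\fp)$. Equality holds because $\dim M_\fp+\dim A/\fp\le d$, so $\fp$ is critical. By Lemma \ref{str}(iii) and (M2), the term equals $\sigma_\fp\,\rho(\bx|_\fp,\by;A/\fp)$.

Conversely, suppose that $\fp$ is critical and this product is non-zero. By Lemma \ref{str}(iii) and (M1), $\fp^*B$ is then a prime of coheight $|T|+d-r$. So it occurs in (\ref{sum}), and (ii) follows.

(iii) Suppose that $\fq$ is critical for $(\bI|_\fp,\bk|_\fp,A/\fp)$. Then $\fq\supsetneq\fp$, and
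$$\hgt(\fq/\fp)=w(\fq)-w(\fp),\qquad\dim A/\fq=d-w(\fq).$$
Consequently,
$$w(\fq)=\dim M_\fp+\hgt(\fq/\fp)\le\dim M_\fq\le d-\dim A/\fq=w(\fq).$$
So $\fq$ is critical for $(\bI,\bk,M)$, contrary to the choice of $\fp$. Hence there is no such $\fq$, and (ii) applied to $A/\fp$ gives the claim.
\end{proof}

For the rest of the section, $\dim M=d>0$ and $k_0+|\bk|=d-1$. Let $\fR=(\bx,\by)$ be any sequence of the type $(\bk,k_0+1)$ in $(\bI,J)$. Its deformation is $X,Y$, where $Y$ deforms $\by$ in $J$ using new variables $U$. The module $D(\fR,M)$ and the number $\delta(\fR;M)$ refer to the family $(\bI,J)$.

The following lemma is the version for generic elements of the formula of Viet \cite{Vi} and Trung--Verma \cite{TrV}. We include the usual argument with superficial elements.

\begin{lemma}\label{gen}
Let $E=M(T,U)/(XM(T,U):I^\infty)$. Then $Y$ is a multiplicity system of $E$, and $e(Y;E)=\mix$.
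\end{lemma}

\begin{proof}
After a translation, $X$ and $Y$ consist of generic elements. We use the following fact. Let $F$ be a finitely generated module over a noetherian ring $R$, and let $g=\sum b_lW_l\in R[W]$. The associated primes of $F[W]$ are extended from $R$, so
\begin{equation}\label{tors}
0_{F[W]}:g\ \text{ is annihilated by a power of }(b_1,b_2,\ldots).
\end{equation}

Let $g=\sum_la_{il}W_l$ be a generic element of $I_i$, and put $M'=M(W)$. In this proof $\bn=(n_0,\ldots,n_s)$ and $\one=(1,\ldots,1)$. For any module $N$, write $N_\bn=J^{n_0}I_1^{n_1}\cdots I_s^{n_s}N$. We claim that
\begin{equation}\label{diff}
P_{M'/gM'}(\bn)=P_M(\bn)-P_M(\bn-\be_i).
\end{equation}
Factoring out $I$-torsion changes neither side, so we may assume $M=\overline M$. Then $g$ is $M'$-regular by (\ref{tors}).

Apply (\ref{tors}) to $\bigoplus_\bn M_\bn/M_{\bn+\one}$ over the multi-Rees algebra of $J,I_1,\ldots,I_s$, with the $a_{il}$ placed in degree $\be_i$. The kernel of $g$ vanishes in all degrees with $n_i$ large. Thus, for large $\bn$,
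$$u\in M'_\bn,\quad gu\in M'_{\bn+\one+\be_i}\quad\Longrightarrow\quad u\in M'_{\bn+\one}.$$
By the multigraded Artin--Rees lemma, there is an integer $b$ with $gM'\cap M'_\bn\subseteq gM'_{\bn-b\one}$ for large $\bn$. So $gu\in M'_{\bn+\be_i}$ implies $u\in M'_{\bn-b\one}$. Using the displayed implication $b$ times, we get $u\in M'_\bn$. Therefore
$$0\longrightarrow M'_{\bn-\be_i}\overset{g}{\longrightarrow}M'_\bn\longrightarrow(M'/gM')_\bn\longrightarrow0$$
is exact for large $\bn$. Comparing these sequences for $\bn$ and $\bn+\be_0$ gives (\ref{diff}).

Put $F=M(T)/(XM(T):I^\infty)$. By (\ref{diff}), $P_F$ is obtained from $P_M$ by taking $k_i$ differences in $n_i$ for $1\le i\le s$. So $P_F$ has total degree at most $k_0$, and its coefficient of $n_0^{k_0}/k_0!$ is $\mu=\mix$. Fix a large value $n_1=\cdots=n_s=n$. Then $P_F$ becomes the Hilbert polynomial of $\gr_J(I^nF)$. Since $F$ has no $I$-torsion, its submodule $I^nF$ contains a copy of $F$. The two modules thus have the same dimension and multiplicity. It follows that $\dim F\le k_0+1$, with $\mu=e(J;F)$ if equality holds and $\mu=0$ otherwise.

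Finally, $E=F(U)$. Apply (\ref{tors}) to $\gr_J(F)$ and to its successive quotients by the linear forms given by $Y$. Each step replaces the Hilbert polynomial by its first difference, so after $k_0+1$ steps the polynomial is zero. By Nakayama's lemma, $J^{n+1}E=(Y)J^nE$ for large $n$. Thus $(Y)$ is a reduction of $J$ with respect to $E$, and $e(Y;E)=\mu$.
\end{proof}

\begin{proposition}\label{rho}
If $\rho(\bx,\by;M)$ is defined, then so is $\delta(\fR;M)$, and
$$\rho(\bx,\by;M)=\mix+\delta(\fR;M).$$
\end{proposition}

\begin{proof}
Put $B'=A[T,U]_{(\fm,T,U)}$ and $D'=D(\bx,M)\otimes_BB'$. Apply Lemma \ref{str}(iv) over $B$ to the module $D(\bx,M)$, the sequence $\by$ in $JB$, and the ideal $\mathfrak a=IB$. It shows that $D'/(YD':J^\infty)$ has no $I$-torsion. Hence
$$D(\fR,M)=D'/(YD':(IJ)^\infty)=D'/(YD':J^\infty).$$
By hypothesis $Y,T,U$ is a multiplicity system of $D'$, so $\delta(\fR;M)$ is defined. By (M2) and (M3),
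$$\rho(\bx,\by;M)=e(Y,T,U;D')=\sum_Qe(Y;D'_Q)\,e(T,U;B'/Q),$$
where $Q\in\Supp D'/YD'$ and $\dim B'/Q=|T|+|U|$.

If $J\nsubseteq Q$, then $Y$ is regular on $D'_Q$ by Lemma \ref{str}(i), applied over $B$. So $e(Y;D'_Q)=\ell(D(\fR,M)_Q)$, and these terms add up to $\delta(\fR;M)$.

If $J\subseteq Q$, then $Q$ contains the prime $\fm B'$, and $Q=\fm B'$ for reasons of dimension. Here $e(T,U;B'/\fm B')=1$, and $D'_{\fm B'}$ is the module $E$ of Lemma \ref{gen}. So this term is $\mix$. If $\fm B'$ does not occur in the sum, then $E=0$, and the mixed multiplicity is zero by the same lemma.
\end{proof}

\section{Mixed Multiplicities of Arbitrary Ideals}

We return to the setting of the introduction: $\dim M=d>0$, the ideals $I_i$ are proper, and $k_0+|\bk|=d-1$. Let $\fp$ be critical for $(\bI,\bk,M)$. Then $A/\fp$ has dimension $|\bk|-w(\fp)+k_0+1>0$. We denote by $\mu_\fp$ the mixed multiplicity of $(\bI|_\fp,J)$ with respect to $A/\fp$ of the type $(\bk|_\fp,k_0+1)$. It equals $e(J;A/\fp)$ if $\fp$ contains all the $I_i$. Since $J\nsubseteq\fp$, we have $\fR|_\fp=(\bx|_\fp,\by)$.

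\begin{theorem}\label{main}
Let $\fR$ be a system of parameters for $M$ of the type $(\bk,k_0+1)$ in $(\bI,J)$. Then
\begin{equation}\label{exact}
\begin{aligned}
e(\fR;M)={}&\mix+\delta(\fR;M)\\
&+\sum_{\fp\ \mathrm{critical}}\sigma_\fp\big(\mu_\fp+\delta(\fR|_\fp;A/\fp)\big).
\end{aligned}
\end{equation}
In particular, $\mix\le e(\fR;M)$. Equality holds if and only if
\begin{enumerate}[\rm (a)]
\item $\dim M_\fp>w(\fp)$ for all $\fp\in\Supp M/IM$ with $\dim M_\fp+\dim A/\fp=d$, and
\item $\fR$ is a joint reduction of $(\bI,J)$ with respect to $\widehat A/\fP$ for all $\fP\in\Supp\widehat M$ with $\dim\widehat A/\fP=d$.
\end{enumerate}
Condition {\rm(H)} implies {\rm(a)}, and being a joint reduction with respect to $M$ implies {\rm(b)}. Both implications are equivalences if $M$ is formally equidimensional.
\end{theorem}

\begin{proof}
Start from Proposition \ref{decomp}(ii), and apply Proposition \ref{rho} to $M$ and to each $A/\fp$. This gives (\ref{exact}), in which every term is non-negative.

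By Corollary \ref{delta} for the family $(\bI,J)$, the term $\delta(\fR;M)$ vanishes if and only if (b) holds. By Proposition \ref{decomp}(iii), the sum over the critical primes vanishes if and only if there are no critical primes.

We show that the latter condition is (a). Any $\fp\in\Supp M$ contains at least $w(\fp)$ members of the system of parameters $\fR$, so $\dim A/\fp\le d-w(\fp)$. Every prime considered in (a) therefore satisfies $\dim M_\fp\ge w(\fp)$. The critical primes are exactly those among them for which equality holds. This proves the criterion.

Next, (H) is equivalent to the condition
\begin{equation}\label{hall}
\dim M_\fp>w(\fp)\quad\text{for all }\fp\in\Supp M/IM.
\end{equation}
Indeed, given $\fp$, apply (H) to $S=\{i\mid I_i\subseteq\fp\}$. Given $S$, apply (\ref{hall}) to a prime that realizes $\hgt_M\sum_{i\in S}I_i$. Hence (H) implies (a). If $M$ is formally equidimensional, then $A/\Ann M$ is equidimensional and catenary \cite[Section 31]{Ma}. In that case $\dim M_\fp+\dim A/\fp=d$ on all of $\Supp M$, so (a) is (\ref{hall}). The assertions about (b) follow from Remark \ref{comp}.
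\end{proof}

A joint reduction need not be a system of parameters. For instance, none is if $\dim M/I_iM>d-k_i$ for some $i$. The following form of Rees's theorem needs no hypothesis on heights or dimensions. A different expression for the mixed multiplicity, as the Euler--Poincar\'e characteristic of a Koszul complex on a Rees module, was given by Thanh and Viet \cite[Theorem 1.3]{TV1}, following Kirby and Rees \cite{KR}.

\begin{theorem}\label{all}
Let $\fR=(\bx,\by)$ be any joint reduction of $(\bI,J)$ with respect to $M$ of the type $(\bk,k_0+1)$. Then $T,\by$ is a multiplicity system of $D(\bx,M)$, and
$$\mix=e(T,\by;D(\bx,M)).$$
Conversely, if $M$ is formally equidimensional, then every sequence of the type $(\bk,k_0+1)$ with these two properties is a joint reduction with respect to $M$.
\end{theorem}

The ideals $(T,\by)$ and $(T,\fR)$ agree modulo $(X)$. So a non-zero mixed multiplicity is the Hilbert--Samuel multiplicity of $(T,\fR)$ on $D(\bx,M)$.

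\begin{proof}
Put $D=D(\bx,M)$. A prime in $\Supp D/(T,\by)D$ has the form $(\fp,T)$ with $\by\subseteq\fp$. Suppose that $\fp\ne\fm$. Then $JA_\fp=A_\fp$, and the joint reduction equation becomes
$$\bI^\bn M_\fp=\sum_jx_j\bI^{\bn-\be_{i(j)}}M_\fp+(\by)\bI^\bn M_\fp.$$
By Nakayama's lemma the last summand can be dropped. So $\bx$ is a joint reduction with respect to $M_\fp$. Proposition \ref{van} gives $D_{(\fp,T)}=D(\bx,M_\fp)=0$, a contradiction. Hence $T,\by$ is a multiplicity system of $D$.

Since $D(\fR,M)=0$ by Proposition \ref{van}, the formula follows from Proposition \ref{rho}. Conversely, the two properties force $\delta(\fR;M)=0$ by Proposition \ref{rho}. Corollary \ref{delta} and Remark \ref{comp} then finish the proof.
\end{proof}

\begin{corollary}\label{sop}
Assume {\rm(H)}. Then every joint reduction $\fR$ of $(\bI,J)$ with respect to $M$ of the type $(\bk,k_0+1)$ is a system of parameters for $M$, and $\mix=e(\fR;M)$.
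\end{corollary}

\begin{proof}
Let $\fp^*B$ be a minimal prime of $M_B/XM_B$. Krull's height theorem gives $\dim M[T]_{\fp^*}\le|\bk|$, so $\dim M_\fp\le w(\fp)$ by Lemma \ref{str}(ii). By (\ref{hall}), $I\nsubseteq\fp$. Thus $M_B/XM_B$ and $D(\bx,M)$ have the same support. By Theorem \ref{all}, the module $M/\fR M=M_B/(X,T,\by)M_B$ has finite length. Now apply Theorem \ref{main}.
\end{proof}

When (a) fails, formula (\ref{exact}) also gives the smallest possible gap.

\begin{corollary}\label{min}
Suppose that $A/\fm$ is infinite and that $M$ has a system of parameters of the type $(\bk,k_0+1)$ in $(\bI,J)$. The least multiplicity of such a system is
$$\mix+\sum_{\fp\ \mathrm{critical}}\sigma_\fp\mu_\fp,$$
and it is attained by a joint reduction.
\end{corollary}

\begin{proof}
The lower bound is clear from (\ref{exact}). Let $\fR$ be one such system, and let $Z=(X,Y)$ be its deformation, in the variables $W=(T,U)$. For the family $(\bI,J)$ the prime $\fm$ is critical. By Proposition \ref{decomp}(i), $\fm^*=\fm A[W]$ is a minimal prime of $M[W]/ZM[W]$. Each of the other minimal primes therefore contains a polynomial that is non-zero modulo $\fm$. Choose $c\in A^{|W|}$ at which these finitely many polynomials take unit values.

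Replace $\fR$ by $Z(c)$, which amounts to a translation of $W$. Over $B'=A[W]_{(\fm,W)}$ we then have
$$\Supp M_{B'}/ZM_{B'}=V(\fm B').$$
Reducing modulo $W$ shows that $\fR$ is a system of parameters. We also get $D(\fR,M)=0$, so $\fR$ is a joint reduction. Finally, for $\fp\in\Supp M$ with $\fp\ne\fm$, the prime $\fp^*$ formed with $Z$ satisfies $\fp^*B'=B'$. By Lemma \ref{str}(iii), $D(\fR|_\fp,A/\fp)=0$. So all the terms $\delta$ in (\ref{exact}) vanish.
\end{proof}

\begin{remark}\label{special}
We record two other consequences of Proposition \ref{decomp}.

(i) Let $s=1$, and let $\fR$ be a joint reduction and a system of parameters. For a critical prime $\fp$, the family $\bI|_\fp$ is empty. Moreover, $k_1$ generic elements generate a reduction of $I$ with respect to $M_\fp$, as in the proof of Lemma \ref{gen}. Hence
$$e(\fR;M)=e(J^{[k_0+1]},I^{[k_1]};M)+\sum_{\fp\ \mathrm{critical}}e(IA_\fp;M_\fp)\,e(\by;A/\fp).$$

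(ii) One can also omit $J$. Let $M$ be formally equidimensional, and let $\bx$ be a system of parameters for $M$ of some type in $\bI$. Then $\fm$ is critical, and $\sigma_\fm$ is the multiplicity of generic elements of that type. Taking $\by$ empty gives
$$e(\bx;M)=\sigma_\fm+\delta(\bx;M)+\sum_{\fp\ne\fm\ \mathrm{critical}}\sigma_\fp\,\delta(\bx|_\fp;A/\fp).$$
Each $A/\fp$ is formally equidimensional \cite[Theorem 31.6]{Ma}. By Corollary \ref{delta}, $e(\bx;M)=\sigma_\fm$ if and only if $\bx$ is a joint reduction with respect to $M$ and $\bx|_\fp$ is one with respect to $A/\fp$ for every critical $\fp\ne\fm$. In the monomial case, criteria for attaining the generic multiplicity are due to Bivi\`a-Ausina \cite{Bi} and Mondal \cite{Mo}.
\end{remark}

\begin{remark}\label{chain}
The earlier sufficient conditions are far from necessary. Let $K$ be a field and $M=A=K[[a_1,\ldots,a_d]]$ with $d\ge3$. Take
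$$I_i=(a_i,a_{i+1}),\quad k_i=1\quad(1\le i\le d-1),\qquad k_0=0.$$
Any $t\ge1$ of these ideals involve at least $t+1$ variables, so (H) holds. By Corollary \ref{sop}, (\ref{rees}) is true for every $J$ and every joint reduction of this type. Yet $\hgt I=2$ and $\dim A/I=d-2$, while $|\bk|=d-1$. So the theorems of \cite{VDT} and \cite{TV2} do not apply.

Now let $J=\fm$, $x_i=a_i$ and $\by=a_d$. Modulo the deformed elements, $X_i=0$ gives $a_i\in(a_{i+1})$, and then $Y=0$ gives $a_d=0$. Hence $D(\fR,A)=0$, and $\fR$ is a joint reduction. Since $I\subseteq(\bx)$, the condition of \cite{Vi2} fails as well.
\end{remark}

\begin{remark}\label{ex}
Could Theorem \ref{all} be stated without the deformation? Let $M=A=K[[a,b]]$, $J=\fm$, $s=1$ and $I=a^j\fm^{n-j}$, where $1\le j\le n$. Then
$$J^{n_0}I^{n_1}=a^{jn_1}\fm^t,\qquad t=n_0+(n-j)n_1.$$
Hence $e(J^{[1]},I^{[1]};A)=n-j$. Since $\fm^t=a^{n-j}\fm^{t-n+j}+b\fm^{t-1}$, the sequence $\fR=(a^n,b)$ is a joint reduction for every $j$. It has multiplicity $n$, and the critical prime $(a)$ accounts for the difference $j$, as in Remark \ref{special}(i).

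So the mixed multiplicity is not determined by $M$, $J$, $\fR$ and $\sqrt I$. In particular, $D(\bx,M)$ cannot be replaced by $M/(\bx M:I^\infty)$, which is zero here.

For $j<n$ we also have $e(J^{[1]},I^{[1]};A)\ne0=e(J^{[1]},I^{[0]};A/a^nA)$, although $a^n$ is a regular element. Thus the recursion formula stated in \cite[Theorem 1.2]{Vi2} needs an additional hypothesis. The inequality and the sufficient condition deduced from it in \cite[Corollary 1.5]{Vi2} are nevertheless true, by Theorem \ref{main} and the next corollary.
\end{remark}

We close by recovering the equalities of \cite{Re,VDT,TV2,Vi2} and the $\fm$-primary case of Swanson's converse \cite{Sw}.

\begin{corollary}\label{old}
Let $\fR=(\bx,\by)$ be a system of parameters for $M$ of the type $(\bk,k_0+1)$ in $(\bI,J)$. Assume that $\dim M/(\bx,I)M<d-|\bk|$. This holds if $\dim M/IM<d-|\bk|$, if $\hgt_MI>|\bk|$, or if all the $I_i$ are $\fm$-primary. If $\fR$ is a joint reduction with respect to $M$, then $\mix=e(\fR;M)$. The converse is true when $M$ is formally equidimensional.
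\end{corollary}

\begin{proof}
Suppose that $\fp$ is critical. Then $\fp+(\bx)=\fp+(\bx|_\fp)$, so
$$\dim M/(\bx,I)M\ge\dim A/(\fp+(\bx))\ge(d-w(\fp))-(|\bk|-w(\fp))=d-|\bk|.$$
This contradicts the assumption. Hence there is no critical prime, so (a) holds, and Theorem \ref{main} gives both assertions.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bi} C. Bivi\`a-Ausina, {\it Joint reductions of monomial ideals and multiplicity of complex analytic maps}, Math. Res. Lett. 15 (2008), 389--407.

\bibitem{BH} W. Bruns and J. Herzog, {\it Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{Fu} W. Fulton, {\it Intersection Theory}, Springer, 1984.

\bibitem{HU} C. Huneke and B. Ulrich, {\it Generic residual intersections}, in Commutative Algebra (Salvador, 1988), Lecture Notes in Math. 1430, Springer, 1990, 47--60.

\bibitem{KR} D. Kirby and D. Rees, {\it Multiplicities in graded rings I: the general theory}, Contemp. Math. 159 (1994), 209--267.

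\bibitem{Le} C. Lech, {\it On the associativity formula for multiplicities}, Ark. Mat. 3 (1957), 301--314.

\bibitem{MV} N. T. Manh and D. Q. Viet, {\it Mixed multiplicities of modules over Noetherian local rings}, Tokyo J. Math. 29 (2006), 325--345.

\bibitem{Ma} H. Matsumura, {\it Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{Mo} P. Mondal, {\it Intersection multiplicity, Milnor number and Bernstein's theorem}, arXiv:1607.04860.

\bibitem{No} D. G. Northcott, {\it Lessons on Rings, Modules and Multiplicities}, Cambridge University Press, 1968.

\bibitem{Re} D. Rees, {\it Generalizations of reductions and mixed multiplicities}, J. London Math. Soc. 29 (1984), 397--414.

\bibitem{Sw} I. Swanson, {\it Mixed multiplicities, joint reductions and quasi-unmixed local rings}, J. London Math. Soc. 48 (1993), 1--14.

\bibitem{SH} I. Swanson and C. Huneke, {\it Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.

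\bibitem{Te} B. Teissier, {\it Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque 7--8 (1973), 285--362.

\bibitem{TV1} T. T. H. Thanh and D. Q. Viet, {\it On the Euler--Poincar\'e characteristic and mixed multiplicities of maximal degrees}, arXiv:1803.09201.

\bibitem{TV2} T. T. H. Thanh and D. Q. Viet, {\it Toward mixed multiplicities and joint reductions}, arXiv:1912.06947.

\bibitem{TrV} N. V. Trung and J. K. Verma, {\it Mixed multiplicities of ideals versus mixed volumes of polytopes}, Trans. Amer. Math. Soc. 359 (2007), 4711--4727.

\bibitem{Vi} D. Q. Viet, {\it Mixed multiplicities of arbitrary ideals in local rings}, Comm. Algebra 28 (2000), 3803--3821.

\bibitem{Vi2} D. Q. Viet, {\it The recursion formula for mixed multiplicities with respect to joint reductions}, arXiv:2103.05509.

\bibitem{VDT} D. Q. Viet, L. V. Dinh and T. T. H. Thanh, {\it A note on joint reductions and mixed multiplicities}, Proc. Amer. Math. Soc. 142 (2014), 1861--1873; arXiv:1110.6239.

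\end{thebibliography}
\end{document}
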